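# Zero-cycles on the even spin moduli space of genus 9

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the moduli space $\overline{\mathcal S}_9^+$ of even spin curves of genus 9, a variety of general type, has trivial Chow group of zero-cycles. The proof compares Prym and spin moduli spaces in every genus by a finite Fourier transform.

---

The moduli space $\overline{\mathcal M}_g$ has three classical covers of level two: the Prym moduli space $\overline{\mathcal R}_g$ and the spaces $\overline{\mathcal S}_g^\pm$ of even and odd spin curves. Their birational types change at different genera.

The space $\overline{\mathcal S}_g^+$ has Kodaira dimension zero for $g=8$ [FV1] and is of general type for $g\ge 9$ [F1]. The space $\overline{\mathcal S}_g^-$ is uniruled for $g\le 11$ and of general type for $g\ge12$ [FV2], and $\overline{\mathcal S}_9^-$ is unirational [FV5]. The space $\overline{\mathcal R}_g$ is of general type for $g\ge 13$ [FL, Br, FJP, F2]. Farkas and Verra proved that it is uniruled for $g=8$ [FV3] and for $g=9$ [FV4].

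In genus 9, therefore, the Prym and the even spin moduli spaces lie at opposite ends of the Kodaira classification. We show that zero-cycles and holomorphic forms do not distinguish them. We work over $\mathbb C$.

**Theorem 0.1.** *Let $Y$ be a smooth projective model of $\overline{\mathcal S}_9^+$. Then $CH_0(Y)\cong\mathbb Z$. In particular, $H^0(Y,\Omega_Y^p)=0$ for every $p>0$.*

Thus any two points of this 24-dimensional variety of general type are rationally equivalent. Both the hypothesis and the conclusion of the generalized Bloch conjecture for varieties without holomorphic forms hold for it.

The link between Prym and spin curves exists in every genus.

**Theorem 0.2.** *Let $g\ge3$ and $k\geq 0$. For a projective variety $X$, let $F(X)$ denote one of the following: the group $CH_k(X)_{\mathbb Q}$, the Hodge structure $H^k(X,\mathbb Q)$, or the space of holomorphic $k$-forms on a resolution of $X$. Then*
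$$F(\overline{\mathcal R}_g)\oplus F(\overline{\mathcal M}_g)\ \cong\ F(\overline{\mathcal S}_g^+)\oplus F(\overline{\mathcal S}_g^-).$$

Since $\overline{\mathcal M}_g$ and $\overline{\mathcal S}_g^-$ are uniruled for $g\le 11$, this has the following consequence.

**Corollary 0.3.** *For $3\le g\le 11$, the spaces $\overline{\mathcal R}_g$ and $\overline{\mathcal S}_g^+$ have the same geometric genus.*

The question that prompted this work is the birational type of $\overline{\mathcal R}_{10}$, raised in [FV4]. We do not settle it. Corollary 0.3 shows that a single canonical form on $\overline{\mathcal S}_{10}^+$ would prevent $\overline{\mathcal R}_{10}$ from being uniruled.

To deduce Theorem 0.1 we need the following strengthening of the main theorem of [FV4].

**Proposition 0.4.** *The space $\overline{\mathcal R}_9$ is rationally chain connected.*

We take a pencil of Prym curves of genus 7 on a Nikulin surface and glue two pairs of its base points. The resulting rational curves sweep out a stratum $\Sigma\subseteq\overline{\mathcal R}_9$ of codimension two. We show that a general point of $\overline{\mathcal R}_9$ is joined to $\Sigma$ by a chain of rational curves. We also show that these pencils meet every prime divisor outside the boundary. Together, the two facts force the rational quotient of $\overline{\mathcal R}_9$ to be a point.

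Several ingredients come from earlier work. The Fourier transform between two-torsion points and theta characteristics is classical and underlies Riemann's theta relations. Turning an isomorphism of permutation representations into a relation among quotient varieties is the method of Kani and Rosen [KR]. The gluing of base points of a Nikulin pencil, and the use of a curve sweeping a divisor to prove uniruledness, are taken from [FV3].

## 1. The Fourier transform between Prym and spin curves

Let $V=\mathbb F_2^{2g}$, with its standard symplectic form $\langle\, ,\rangle$, and let $G=\mathrm{Sp}(V)$. Let $\Theta$ be the set of quadratic forms $q\colon V\to\mathbb F_2$ whose polar form is $\langle\,,\rangle$. The $G$-orbits in $V$ are $\{0\}$ and $V\setminus\{0\}$. The $G$-orbits in $\Theta$ are the sets $\Theta^\pm$ of even and odd forms.

**Lemma 1.1.** *The permutation representations $\mathbb Q[V]$ and $\mathbb Q[\Theta]$ of $G$ are isomorphic.*

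*Proof.* The linear map
$$[\eta]\longmapsto\sum_{q\in\Theta}(-1)^{q(\eta)}[q]$$
is $G$-equivariant. Fix $q_0\in\Theta$. Every $q\in\Theta$ is uniquely of the form $q_0+\langle v,\cdot\rangle$ with $v\in V$. Up to the signs $(-1)^{q_0(\eta)}$ of its columns, the matrix of the map is then the character table $\bigl((-1)^{\langle v,\eta\rangle}\bigr)$ of $V$. This matrix is invertible. $\square$

*Proof of Theorem 0.2.* Let $N$ be the normalization of $\overline{\mathcal M}_g$ in the moduli space of curves with a full symplectic level 2 structure. It is a Galois cover with group $G$.

The spaces $\overline{\mathcal R}_g$ and $\overline{\mathcal S}_g^\pm$ are normal and finite over $\overline{\mathcal M}_g$, see [Co, FL]. Theta characteristics on a curve correspond to quadratic forms on its two-torsion points, and their parity is the Arf invariant [Mu]. Hence
$$\overline{\mathcal M}_g,\qquad \overline{\mathcal R}_g,\qquad \overline{\mathcal S}_g^+,\qquad \overline{\mathcal S}_g^-$$
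are the quotients $N/H$, where $G/H$ is respectively $\{0\}$, $V\setminus\{0\}$, $\Theta^+$ and $\Theta^-$.

For each of the three invariants and each subgroup $H\subseteq G$, we have
$$F(N/H)\cong F(N)^H=\mathrm{Hom}_G\bigl(\mathbb Q[G/H],F(N)\bigr).$$
For Chow groups this is [Fu, Example 1.7.6]. For cohomology the isomorphism is given by pull-back, so it respects Hodge structures. For forms, an $H$-invariant form on a resolution of $N$ descends to a rational form on a resolution of $N/H$. That form is regular because it is a multiple of the trace of a regular form.

The theorem follows by applying $\mathrm{Hom}_G(\,\cdot\,,F(N))$ to Lemma 1.1. $\square$

## 2. Rational curves and the boundary of $\overline{\mathcal R}_g$

We regard $\overline{\mathcal R}_g$ as the coarse space of the smooth stack of admissible double covers $\widetilde C\to C$, and use the notation of [FL]. The rational Picard group is generated by $\lambda$ and the boundary classes. Under the map $\pi\colon\overline{\mathcal R}_g\to\overline{\mathcal M}_g$ one has $\pi^*\delta_0=\delta_0'+\delta_0''+2\delta_0^{\rm ram}$. A general point of $\Delta_0'$ is an irreducible one-nodal curve with a two-torsion line bundle that is non-trivial on the normalization.

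Write $\delta_{\rm red}$ for the sum of the boundary classes of reducible curves, and $\delta_{\rm ell}$ for the sum of the three lying over $\delta_1$. Then
$$K_{\overline{\mathcal R}_g}=13\lambda-2(\delta_0'+\delta_0'')-3\delta_0^{\rm ram}-2\delta_{\rm red}-\delta_{\rm ell}.\tag{1}$$
The canonical class of the stack is given by the same formula without the last term.

Let $\Delta_{\rm t}$ be the divisor of curves with an elliptic tail over which the cover is trivial. By [FL, Theorem 6.7], for $g\geq4$ the singularities of $\overline{\mathcal R}_g$ are canonical outside $\Delta_{\rm t}$.

**Lemma 2.1.** *Let $g\in\{8,9\}$, and let $\Gamma$ be a general member of a family of rational curves covering $\overline{\mathcal R}_g$. Then $\Gamma$ meets $\Delta_0'\cup\Delta_{\rm t}$.*

*Proof.* Suppose it does not. The strict transform of $\Gamma$ on a resolution is a free rational curve, so it has negative canonical degree. All discrepancies along $\Gamma$ are non-negative, hence $\Gamma\cdot K_{\overline{\mathcal R}_g}<0$. We prove the opposite inequality.

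Let $f$ be the universal curve over the stack, and let $P$ be the anti-invariant part of the Hodge bundle of the curves $\widetilde C$. As a direct summand of a Hodge bundle, $P$ is nef. Consider the multiplication map
$$m\colon\mathrm{Sym}^2P\longrightarrow f_*\omega_f^{2}.$$
It is the codifferential of the Prym map, and is generically surjective since $g\ge6$, see [Be]. Its rank drops along two boundary divisors.

- At a general point of $\Delta_0^{\rm ram}$, the involution preserves both branches of the node of $\widetilde C$. Anti-invariant differentials therefore have no residue there, and $m$ has corank at least 1.
- At a general point of $\Delta_0''$, the anti-invariant differentials are the holomorphic differentials on the normalization $C'$ of $C$. The image of $m$ lies in $H^0(C',\omega_{C'}^2)$, which has dimension $3g-6$. So $m$ has corank at least 3.

The maximal minors of $m$ vanish along these divisors to order at least the corank. After a finite cover of $\Gamma$ that maps to the stack, the image of $m$ is a quotient of a nef bundle, so it has non-negative degree. Since $c_1(f_*\omega_f^2)=13\lambda-\pi^*\delta$ and $\Gamma\cdot\delta_0'=0$, we obtain
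$$\Gamma\cdot\bigl(13\lambda-4\delta_0''-3\delta_0^{\rm ram}-\delta_{\rm red}\bigr)\ge0.\tag{2}$$

For $g=8,9$ there is a Brill–Noether divisor on $\overline{\mathcal M}_g$. Its class is a positive multiple of $(g+3)\lambda-\frac{g+1}{6}\delta_0-\sum_i i(g-i)\delta_i$, see [EH]. The classes $\lambda$ and $\delta_{\rm red}$ are non-negative on $\Gamma$, so in both genera
$$\Gamma\cdot\Bigl(11\lambda-\frac32\delta_0''-3\delta_0^{\rm ram}-7\delta_{\rm red}\Bigr)\ge0.\tag{3}$$
Adding one fifth of (2) to four fifths of (3) gives
$$\Gamma\cdot\Bigl(\frac{57}{5}\lambda-2\delta_0''-3\delta_0^{\rm ram}-\frac{29}{5}\delta_{\rm red}\Bigr)\ge0.$$
Comparison with (1) yields $\Gamma\cdot K_{\overline{\mathcal R}_g}\ge0$, a contradiction. $\square$

### 2.1. Pencils on Nikulin surfaces

Let $\mathcal U$ be the moduli space of admissible double covers of stable two-pointed curves $(C,x,y)$ of genus 8, unramified over $x$ and $y$, together with chosen preimages $\tilde x,\tilde y\in\widetilde C$. It is irreducible and carries two maps
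$$\varphi\colon\mathcal U\longrightarrow\overline{\mathcal R}_8,\qquad \xi\colon\mathcal U\longrightarrow\overline{\mathcal R}_9.$$
The map $\varphi$ forgets the marked points. The map $\xi$ glues $\tilde x$ to $\tilde y$, and likewise their conjugates. Its image is $\Delta_0'$.

Set $B:=\varphi^{-1}(\Delta_0')$ and $\Sigma:=\xi(B)$. The divisor $B$ is irreducible, since it is dominated by the space of connected étale double covers of curves of genus 7 with four points on the covering curve.

We use two facts from [FV1]. First, a general Prym curve of genus 7 lies on a polarized Nikulin surface $(S,L)$ with $L^2=12$. Here $S$ is an eight-nodal $K3$ surface with a double cover $\widetilde S\to S$ branched exactly at the nodes, and this cover induces the Prym structure. Second, a general pencil in $|L|\cong\mathbf P^7$ has
$$\lambda=8,\qquad\delta_0'=44,\qquad\delta_0^{\rm ram}=8,$$
and it meets no other boundary divisor.

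Four general points of a general curve in $|L|$ are base points of a general pencil containing that curve. Choose preimages of these points in $\widetilde S$. This gives four disjoint sections of self-intersection $-1$ in the family of covering curves.

Gluing the first two sections, and keeping the other two as markings, produces a rational curve $\gamma\subseteq B$. These curves sweep out $B$, and the curves $\gamma':=\xi(\gamma)$ sweep out $\Sigma$. Each gluing lowers the degree of $\delta_0'$ by 2 and leaves the other degrees unchanged. Hence
$$\gamma\cdot\varphi^*\lambda=8,\qquad\gamma\cdot\varphi^*\delta_0'=42,\qquad\gamma\cdot\varphi^*\delta_0^{\rm ram}=8,\tag{4}$$
$$\gamma'\cdot\lambda=8,\qquad\gamma'\cdot\delta_0'=40,\qquad\gamma'\cdot\delta_0^{\rm ram}=8.\tag{5}$$
All other boundary degrees vanish.

**Lemma 2.2.** *The space $\mathcal U$ is uniruled.*

*Proof.* Let $\mathcal U^\circ$ be the open substack on which $C$ remains stable after forgetting $x$ and $y$. It contains the curves $\gamma$, has trivial generic stabilizer, and is smooth over the Prym stack of genus 8. Its relative canonical class is $\psi_x+\psi_y$. By (1) and (4),
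$$\gamma\cdot K_{\mathcal U^\circ}=13\cdot8-2\cdot42-3\cdot8+2=-2,\qquad \gamma\cdot B=42.$$
The curves $\gamma$ sweep out the prime divisor $B$ and meet it positively. So every effective divisor on $\mathcal U^\circ$ has non-negative degree on $\gamma$.

Suppose that $\mathcal U$ is not uniruled. By [BDPP], a smooth projective model $W$ has pseudo-effective canonical class. Thus $K_W+\epsilon H$ is $\mathbb Q$-effective for an ample divisor $H$ and all rational $\epsilon>0$.

The birational map $\mathcal U^\circ\dashrightarrow W$ is defined in codimension one, and $K_{\mathcal U^\circ}$ exceeds the pull-back of $K_W$ by an effective divisor. Let $H'$ be the pull-back of $H$. Then $K_{\mathcal U^\circ}+\epsilon H'$ is $\mathbb Q$-effective. This gives $-2+\epsilon\,(\gamma\cdot H')\ge0$ for all rational $\epsilon>0$, which is impossible. $\square$

**Lemma 2.3.** *Every point of $\overline{\mathcal R}_9$ is joined to a point of $\Sigma$ by a chain of rational curves.*

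*Proof.* Chains of rational curves in a proper variety specialize to chains of rational curves. It therefore suffices to join a general point of $\overline{\mathcal R}_9$ to $\Delta_0'=\xi(\mathcal U)$, and a general point of $\mathcal U$ to $B$.

Since $\overline{\mathcal R}_9$ is uniruled [FV4], Lemma 2.1 joins its general point to $\Delta_0'\cup\Delta_{\rm t}$.

By Lemma 2.2, $\mathcal U$ is covered by rational curves. The map $\varphi$ does not contract them, because its general fibre $\widetilde C\times\widetilde C$ contains no rational curve. Their images thus cover $\overline{\mathcal R}_8$. By Lemma 2.1, the general point of $\mathcal U$ is joined to $B\cup\varphi^{-1}(\Delta_{\rm t})$.

It remains to treat a point of $\Delta_{\rm t}$ or of $\varphi^{-1}(\Delta_{\rm t})$. Its curve has a subcurve of arithmetic genus one, attached at a single node, over which the cover is trivial. This subcurve carries at most two markings, so it defines a point of $\overline{\mathcal M}_{1,n}$ with $n\le3$.

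Varying the subcurve, while keeping the cover trivial over it and the rest of the data fixed, defines a morphism from the rational projective variety $\overline{\mathcal M}_{1,n}$. Along a chain of rational curves, the subcurve can be made to acquire a non-separating node. The resulting point lies in $\Delta_0'$, respectively in $B$. $\square$

## 3. Zero-cycles in genus 9

We compare $\gamma'$ with two other curves in $\overline{\mathcal R}_9$.

The first is the pencil $R$ of plane octics constructed in [FV4, Section 3]. It satisfies
$$R\cdot\lambda=9,\qquad R\cdot\delta_0'=47,\qquad R\cdot\delta_0^{\rm ram}=8,\tag{6}$$
and its other boundary degrees vanish. It sweeps out a prime divisor on which it has non-negative degree, by [FV4, Theorems 3.1 and 3.3]. Hence $R$ is non-negative on every effective divisor.

The second is the preimage $A$ under $\pi$ of a general pencil on a general polarized $K3$ surface of genus 9. Such pencils cover $\overline{\mathcal M}_9$, so $A$ is also non-negative on every effective divisor. By [FL, Lemma 1.8],
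$$A\cdot\lambda=10(2^{18}-1),\quad A\cdot\delta_0'=72(2^{17}-2),\quad A\cdot\delta_0''=72,\quad A\cdot\delta_0^{\rm ram}=72\cdot2^{16},\tag{7}$$
and its other boundary degrees vanish.

**Lemma 3.1.** *Let $D\subseteq\overline{\mathcal R}_9$ be a prime divisor not contained in the boundary. Then $D\cdot\gamma'\ne0$.*

*Proof.* Write $[D]=a\lambda-b'\delta_0'-b''\delta_0''-b^{\rm ram}\delta_0^{\rm ram}-\cdots$.

We have $a>0$. Indeed, the boundary of the Satake compactification of $\mathcal M_9$ has codimension two. So there is a complete curve in $\mathcal M_9$ that meets $\pi(D)$ and is not contained in it.

We also have $b''\ge0$, by the test curve argument of [FV4]. Let $-b_1$ be the coefficient in $[D]$ of the divisor on which the Prym structure is supported on an elliptic tail. Moving the attaching point of the tail along a general curve of genus 8 gives $14b_1\ge0$. Gluing a fixed general point of that curve to a moving point gives a curve that sweeps out $\Delta_0''$, and hence $16b''-b_1\ge0$.

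Suppose now that $D\cdot\gamma'=0$. By (5), this means $b^{\rm ram}=a-5b'$. Then (6) gives
$$0\le D\cdot R=9a-47b'-8(a-5b')=a-7b',$$
so $b'\le a/7$. On the other hand, (7) gives
$$D\cdot A=2^{16}(216b'-32a)+(144b'-10a)-72b''\ \le\ \frac a7\bigl(74-2^{19}\bigr)<0.$$
This contradicts $D\cdot A\geq 0$. $\square$

*Proof of Proposition 0.4.* The normal projective variety $\overline{\mathcal R}_9$ has a maximal rationally chain connected fibration [Ko, IV.5.2]. This is a proper surjective morphism $\rho\colon X^\circ\to Z^\circ$, defined on a dense open subset, with rationally chain connected fibres. Every rational curve of $\overline{\mathcal R}_9$ that meets a very general fibre is contained in that fibre.

By Lemma 2.3, a very general fibre meets $\Sigma$. So $\Sigma\cap X^\circ$ dominates $Z^\circ$, and a very general point of $\Sigma$ lies in a very general fibre. The rational curve $\gamma'$ through this point lies in the same fibre.

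Suppose that $\dim Z^\circ>0$. Take a general divisor in $Z^\circ$, and let $D$ be the closure of a component of its preimage that is not contained in the boundary. A very general fibre of $\rho$ is disjoint from $D$, so $D\cdot\gamma'=0$. This contradicts Lemma 3.1. Hence $Z^\circ$ is a point. $\square$

*Proof of Theorem 0.1.* By Proposition 0.4, we have $CH_0(\overline{\mathcal R}_9)_{\mathbb Q}\cong\mathbb Q$. Since $\pi$ is surjective, the same holds for $\overline{\mathcal M}_9$. Theorem 0.2 gives
$$CH_0(\overline{\mathcal S}_9^+)_{\mathbb Q}\oplus CH_0(\overline{\mathcal S}_9^-)_{\mathbb Q}\cong\mathbb Q^2.$$
Each summand surjects onto $\mathbb Q$ by the degree map, so each is one-dimensional.

The group $CH_0$ is a birational invariant of smooth projective varieties, so we may assume that $Y$ is a resolution of $\overline{\mathcal S}_9^+$. The latter has quotient singularities, so the fibres of the resolution are rationally chain connected [HM]. Consequently
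$$CH_0(Y)_{\mathbb Q}\cong CH_0(\overline{\mathcal S}_9^+)_{\mathbb Q}\cong\mathbb Q.$$

The theorem of Mumford and Roitman now gives $H^0(Y,\Omega_Y^p)=0$ for all $p>0$, see [BS]. In particular, the Albanese variety of $Y$ is trivial. By Roitman's theorem [Ro], the torsion of $CH_0(Y)$ injects into the Albanese variety, so it vanishes. Therefore $CH_0(Y)\cong\mathbb Z$. $\square$
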